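\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\base}[1]{\mathscr{#1}}
\newcommand{\B}{\base{B}}
\newcommand{\Cb}{\base{C}}
\newcommand{\D}{\base{D}}
\newcommand{\Ub}{\base{U}}
\newcommand{\Tb}{\base{T}}
\newcommand{\supp}{\Vdash}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NI}{\mathsf{NI}^2}
\newcommand{\Ndash}{\vdash_{\NI}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Leaf}{\mathsf{Leaf}}
\newcommand{\Get}{\mathsf{Get}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\val}{\mathrm{val}}
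\newcommand{\fm}{\mathrm{fm}}
\newcommand{\lf}[1]{\langle #1\rangle}
\newcommand{\ls}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\res}{\mathord{\upharpoonright}}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\begin{document}

\title[Second-order Logic over Arbitrary Bases]{Base-extension Semantics for\\ Second-order Logic over Arbitrary Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheorghiu and Pym proved intuitionistic second-order logic, with full comprehension, sound and complete for support in comprehensive bases. We remove the restriction on bases. The bases and the first-order clauses are kept, and the second-order quantifier is read substitutionally over conditions of transfinite ramified order. The resulting semantics coincides with theirs on comprehensive bases, and natural deduction is sound and complete for it over all bases. In a finite signature with enough auxiliary symbols, the same holds over finite bases. Both qualifications are necessary: no recursion of countable length gives an equivariant semantics that is sound over all bases, and in an infinite signature no clause for the quantifier gives soundness and completeness over finite ones. We also prove their conjecture that no finite base is comprehensive, inconsistent bases excepted, and show that definitions are conservative over bases without atom or predicate variables.
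\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When may we assert that Napoleon had all the qualities of a great general? The example is from \emph{Principia Mathematica}~\cite{PM}. We might ask only that the claim hold of each quality for which we have a word, such as `brave' or `cunning'. Or we might ask that it hold of each quality that we can describe. The second demand looks circular, since one of the descriptions is `having all the qualities of a great general'. Whitehead and Russell broke the circle by sorting descriptions into \emph{orders}. They then postulated, in the axiom of reducibility, that each description is equivalent to one of the lowest order.

The same choice arises in \emph{base-extension semantics}. There the meanings of atomic sentences are fixed by a \emph{base} of inference rules, and a recursion on formulae determines what the base \emph{supports}. Sandqvist~\cite{Sandqvist} characterized intuitionistic propositional logic in this way. Gheorghiu and Pym~\cite{GP} added the quantifiers. Their first-order completeness theorem holds over all bases, and over all finite bases.

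Their second-order theorem is narrower. The quantifier ranges over atomic predicates, and only \emph{comprehensive} bases are admitted: those in which each expressible condition is equivalent to an atomic predicate. In effect, reducibility is assumed of the base. Over these bases, natural deduction $\NI$ with full comprehension is sound and complete~\cite[Theorem~8.1]{GP}. Over all bases it is unsound for their clause~\cite[Example~6.9]{GP}, and they conjecture that no finite base is comprehensive.

Other recent results concern weaker logics. Takemura~\cite{Takemura} proves completeness for atomic polymorphism~\cite{FF}, in which a propositional quantifier is instantiated by atoms only. Gheorghiu~\cite{Search} uses that quantifier to identify propositional support, base by base, with proof-search. Full comprehension is validated by the older method of Girard~\cite{Girard} and Prawitz~\cite{Prawitz71}, which quantifies over arbitrary candidate meanings and so abandons the substitutional reading.

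This paper removes the hypothesis of comprehensiveness. The clause for the second-order quantifier has to change, and we change nothing else. We keep Russell's orders, continue them into the transfinite, and let the quantifier range over the conditions of all these orders. The definition remains substitutional and well founded, and it refers neither to a proof system nor to a distinguished class of bases. That transfinite orders can do the work of reducibility is G\"odel's idea~\cite{Godel}, familiar from the constructible sets and from ramified analysis~\cite{BHP}; for its substitutional side, see Parsons~\cite{Parsons}.

Write $\Gamma \supp \zeta$ if $\zeta$ is supported by each base, comprehensive or not, that supports the members of the finite set $\Gamma$. We prove that
\[
\Gamma \supp \zeta \quad\text{iff}\quad \Gamma \Ndash \zeta. \tag{Theorem~\ref{thm:main}}
\]
On comprehensive bases the orders collapse, and support is exactly that of~\cite{GP}. We determine the bases on which this happens, and show that they form the largest class for which the atomic clause is sound (Theorem~\ref{thm:reducible}).

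Theorem~\ref{thm:main} says more in three respects. It covers infinite $\Gamma$, under a condition on vocabulary. It identifies support in a fixed base without atom or predicate variables with derivability from its rules. And it holds over \emph{finite} bases when the signature is finite and contains some auxiliary symbols. For this we build an interpreter for second-order logic out of atomic rules. Gheorghiu and Pym anticipated such a base in a language whose atoms take sentences as arguments~\cite[\S9]{GP}; ours needs no new kind of atom or rule.

One would like still more: a recursion on finite degrees that works over all bases, and finite bases in the unrestricted language. We prove both impossible. In an infinite signature, no clause at all makes $\NI$ sound and complete over finite bases (Theorem~\ref{thm:finite}), and the same argument settles the conjecture above. Over all bases, no sound support relation that treats names alike can be defined by a recursion of countable length (Theorem~\ref{thm:countable}).

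Section~\ref{sec:bases} recalls bases, and Section~\ref{sec:support} defines support. Sections~\ref{sec:soundness} and~\ref{sec:completeness} prove soundness and completeness. Sections~\ref{sec:finite} and~\ref{sec:countable} prove the two impossibility theorems. Section~\ref{sec:discussion} applies the results to two further questions of~\cite{GP}, on the conservativeness of definitions and on full second-order consequence.

We work in ZFC and use the following notation.
\begin{itemize}[label=--]
\item $\B,\Cb,\D$ are bases, $p,q,r,u$ are basic sentences, and $\T$ is a finite set of basic sentences.
\item $X,Y$ are predicate variables, $Z$ is an atom variable, and $V,W$ are conditions.
\item $\top$ is $\bot\to\bot$, and $V\equiv W$ is $\forall\vec x\,(V(\vec x)\leftrightarrow W(\vec x))$.
\end{itemize}

\section{Bases}\label{sec:bases}

The language and the bases are those of~\cite{GP}, with the signature made a parameter.

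A \emph{signature} consists of a set of \emph{arities}, either $\N$ or $\{0,\dots,k\}$ with $k\geq1$, and a countable set of \emph{heads}, the higher-type constants of~\cite{GP}. A \emph{sort} is an arity or the sort $\iota$ of individuals. Each head has finitely many argument places, each with a sort, and we list the predicate places first. A signature is \emph{finite} if it has finitely many arities and heads. The \emph{standard} signature, used in~\cite{GP}, has all arities and denumerably many heads for each list of sorts.

In every signature there are denumerably many constants and variables of each sort. Heads do not count as constants. The atoms are $P(\vec t)$, $X(\vec t)$, and $h(\vec P,\vec t)$, where $\vec t$ are individual constants or variables. In a formula, the predicate arguments $\vec P$ of a head must be constants. Formulae are built from atoms by $\bot,\land,\lor,\to,\forall x,\exists x$, and $\forall X$. A closed atom is a \emph{basic sentence}. A \emph{condition} is a closed abstract $\lambda\vec x.\psi$, and it is an \emph{atomic predicate} if $\psi$ is an atom. We identify $P$ with $\lambda\vec x.P(\vec x)$. Substitutions always respect sorts.

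The calculus $\NI$ is intuitionistic natural deduction on closed formulae, with constants as eigenvariables. It infers $\forall X\phi$ from $\phi[X\mapsto E]$ when the constant $E$ is absent from $\phi$ and the open assumptions. It infers $\phi[X\mapsto W]$ from $\forall X\phi$ for any condition $W$.

\begin{definition}[Rule; base]
An \emph{atomic rule} has the form
\[
(\Sigma_1\rhd p_1),\ \dots,\ (\Sigma_n\rhd p_n)\ \Rightarrow\ r,
\]
where $\Sigma_i$ is the finite set of hypotheses discharged at the premiss $p_i$; we omit it when it is empty. Hypotheses, premisses, and conclusion are atom variables or atoms, and here variables may fill any argument place. For each $i$, some individual or predicate variables $\vec y_i$ that occur only in $\Sigma_i\rhd p_i$ may be declared \emph{fresh}. A \emph{partial instance} puts basic sentences for the atom variables and constants for the other variables not declared fresh. A \emph{base} is a set of rules in which finitely many constants occur.
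\end{definition}

Derivations in $\B$ are finite trees of partial instances of its rules. At each premiss the fresh variables are replaced by distinct \emph{eigenconstants}. These must be absent from $\B$, from the partial instance, and from the assumptions that remain open at that premiss. We write $\T\vdash_\B p$ if $p$ has a derivation with open assumptions in $\T$. We use three facts from~\cite[Lemmas 2.7, 2.8, 3.6, and \S6]{GP}, whose proofs do not depend on the signature.

\begin{lemma}[Gheorghiu and Pym]\label{lem:GP}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $f$ is any sort-preserving map on constants, a derivation of $\T\vdash_\B p$ yields one of $f\T\vdash_{f\B}fp$ of the same height.
\item If $\T\vdash_\B p$ and $\Cb\supseteq\B$, then $\T\vdash_\Cb p$.
\item $\T\vdash_\B p$ iff each $\Cb\supseteq\B$ that derives all members of $\T$ derives $p$. This also holds if only finite bases are considered.
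\end{enumerate}
\end{lemma}

By (iii), derivability is closed under cut. The next lemma lets us reason about it without tracking eigenconstants.

\begin{lemma}[Induction]\label{lem:ind}
The relation $\vdash_\B$ is the least relation $\vdash$ such that $\T\vdash p$ for $p\in\T$ and such that, for each partial instance $(\Sigma_i\rhd p_i)_i\Rightarrow r$ of a rule of $\B$,
\[
\text{if }\ \T,\Sigma_i[\vec y_i\mapsto\vec v]\vdash p_i[\vec y_i\mapsto\vec v]\ \text{ for all $i$ and all constants $\vec v$, then }\ \T\vdash r.
\]
\end{lemma}
\begin{proof}
The relation $\vdash_\B$ is closed under this rule: take for $\vec v$ distinct constants outside $\B$, $\T$, and the partial instance. That it lies within any other closed relation follows by induction on the height of derivations. Indeed, by Lemma~\ref{lem:GP}(i), the eigenconstants of a premiss can be replaced by arbitrary constants $\vec v$ without changing the height, the base, the partial instance, or the assumptions that remain open.
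\end{proof}

Sections~\ref{sec:support}--\ref{sec:finite} may be read in two ways: with `base' as defined, or with all bases, extensions included, required to be finite. We refer to the second as working \emph{over finite bases}.

\section{Support}\label{sec:support}

We attach an order to each second-order quantifier, and let it range over conditions that use lower orders only. Let $\Omega$ be the successor cardinal of $2^{\aleph_0}$.

\begin{definition}[Ramified formula]
A \emph{ramified formula} is a formula each of whose second-order quantifiers carries an ordinal \emph{index} $\alpha\leq\Omega$, written $\forall^\alpha X$. Ramified conditions are defined likewise. The range $\R_0$ consists of the atomic predicates. For $\alpha>0$, the range $\R_\alpha$ consists of the ramified conditions whose indices are all less than $\alpha$.
\end{definition}

An \emph{ordinary} formula is identified with the ramified formula that has the index $\Omega$ throughout. The other indices serve only to define support, and $\NI$ concerns ordinary formulae only. We write $\phi^0$ for the result of changing every index in $\phi$ to $0$.

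The \emph{rank} of a ramified formula is the natural (commutative) sum of $\omega^{1+\alpha}$ for each occurrence of a quantifier $\forall^\alpha$, and of $1$ for each occurrence of an atom or of another logical constant. The body of a condition $V\in\R_\alpha$ has rank below $\omega^{1+\alpha}$, and the ordinals below $\omega^{1+\alpha}$ are closed under natural sum. So $\phi[X\mapsto V]$ has smaller rank than $\forall^\alpha X\phi$.

\begin{definition}[Support]
Support of closed ramified formulae is defined by recursion on rank, as in Figure~\ref{fig:support}. For any set $\Gamma$ of such formulae, $\Gamma\supp_\B\phi$ means that each $\Cb\supseteq\B$ supporting all members of $\Gamma$ supports $\phi$. We write $\Gamma\supp\phi$ for $\Gamma\supp_\emptyset\phi$.
\end{definition}

\begin{figure}[t]
\hrule\medskip
\[
\begin{array}{lcl}
\supp_\B p&\text{iff}&\vdash_\B p\\[1mm]
\supp_\B\bot&\text{iff}&\vdash_\B p\text{ for all }p\\[1mm]
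\supp_\B\phi\land\psi&\text{iff}&\supp_\B\phi\text{ and }\supp_\B\psi\\[1mm]
\supp_\B\phi\to\psi&\text{iff}&\phi\supp_\B\psi\\[1mm]
\supp_\B\phi\lor\psi&\text{iff}&\vdash_\Cb p\text{ whenever }\Cb\supseteq\B,\ \phi\supp_\Cb p,\text{ and }\psi\supp_\Cb p\\[1mm]
\supp_\B\forall x\phi&\text{iff}&\supp_\B\phi[x\mapsto a]\text{ for all }a\\[1mm]
\supp_\B\exists x\phi&\text{iff}&\vdash_\Cb p\text{ whenever }\Cb\supseteq\B\text{ and }\phi[x\mapsto a]\supp_\Cb p\text{ for all }a\\[1mm]
\supp_\B\forall^\alpha X\phi&\text{iff}&\supp_\B\phi[X\mapsto V]\text{ for all }V\in\R_\alpha\text{ of the arity of }X
\end{array}
\]
\medskip\hrule
\caption{Ramified support}\label{fig:support}
\end{figure}

We call all clauses but the last the \emph{first-order clauses}. They are those of~\cite{GP}, as is the last when $\alpha=0$. Thus $\B$ supports $\phi$ in the sense of~\cite{GP} exactly when $\supp_\B\phi^0$.

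\begin{example}[Two orders]
The base $\{Z\Rightarrow Q\}$ of~\cite[Example~6.9]{GP} supports $\forall^0X(X\to Q)$ and derives nothing. It therefore fails to support $\top\to Q$, and comprehension fails at order $0$. Since $\top\in\R_1$, the base supports neither $\forall^1X(X\to Q)$ nor the ordinary formula $\forall X(X\to Q)$.
\end{example}

By induction on rank and Lemma~\ref{lem:GP}, support is preserved under extension of the base, and is invariant under permuting constants in the base and the formula together. Two further lemmas adapt~\cite[Lemmas 4.3 and 7.1]{GP}.

Say that a family $(\phi_i)$ of closed ramified formulae \emph{covers} $\B$ if $\vdash_\Cb p$ whenever $\Cb\supseteq\B$ and $\phi_i\supp_\Cb p$ for all $i$. Such a family also covers each extension of $\B$. The clauses for $\bot$, $\lor$, and $\exists$ say that $\B$ is covered by the empty family, by the disjuncts, and by the instances, respectively.

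\begin{lemma}[Covers]\label{lem:cover}
If $(\phi_i)$ covers $\B$ and $\phi_i\supp_\B\chi$ for all $i$, then $\supp_\B\chi$.
\end{lemma}
\begin{proof}
We use induction on the rank of $\chi$. For atoms and $\bot$, apply the definition. For conjunctions and universal formulae of either order, apply the induction hypothesis to the conjuncts or instances.

Let $\chi$ be $\chi_1\to\chi_2$. If $\Cb\supseteq\B$ supports $\chi_1$, then $\phi_i\supp_\Cb\chi_2$ for all $i$, so $\Cb$ supports $\chi_2$ by the induction hypothesis. Finally, let $\chi$ be a disjunction or an existential formula, and let $\Cb$ and $p$ be as in its clause. Then $\chi\supp_\Cb p$, so $\phi_i\supp_\Cb p$ for all $i$, and hence $\vdash_\Cb p$.
\end{proof}

\begin{lemma}[Replacement]\label{lem:repl}
Suppose $\supp_\B V\equiv W$, and let $\phi$ have no free variable but $X$. Then the same extensions of $\B$ support $\phi[X\mapsto V]$ and $\phi[X\mapsto W]$.
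\end{lemma}
\begin{proof}
We use induction on the rank of $\phi$. The case $X(\vec a)$ is the hypothesis, and other atoms do not contain $X$. Each remaining clause consults only components or instances of $\phi$, at extensions of $\B$. Forming an instance lowers the rank and commutes with substitution for $X$, since conditions are closed.
\end{proof}

\section{Soundness}\label{sec:soundness}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\Ndash\zeta$, then $\Gamma\supp\zeta$.
\end{theorem}

The difficulty is that a condition containing $\forall^\Omega$ is not in $\R_\Omega$. It is, however, equivalent to one that is, by a closure argument of G\"odel's kind. Write $\chi\res\lambda$ for the result of changing the index $\Omega$ to $\lambda$ throughout $\chi$.

\begin{lemma}[Reflection]\label{lem:refl}
For each ramified condition $W$ there is $V\in\R_\Omega$ such that every base supports $V\equiv W$.
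\end{lemma}
\begin{proof}
For $\beta<\Omega$, let $F_\beta$ be the set of closed formulae whose indices are less than $\beta$ or equal to $\Omega$. There are countably many rules, so there are at most $2^{\aleph_0}$ pairs consisting of a base $\B$ and a formula $\forall^\Omega X\phi\in F_\beta$. For each pair in which $\B$ does not support the formula, choose a member of $\R_\Omega$ witnessing this. As $\Omega$ is regular, all these witnesses lie in some $\R_{\beta'}$ with $\beta<\beta'<\Omega$.

Start from an ordinal above the indices of $W$ other than $\Omega$, iterate $\beta\mapsto\beta'$ $\omega$ times, and let $\lambda<\Omega$ be the supremum. Each member of $F_\lambda$ belongs to one of the earlier stages. Hence a base supports $\forall^\Omega X\phi\in F_\lambda$ iff it supports $\phi[X\mapsto U]$ for all $U\in\R_\lambda$.

It follows, by induction on the rank of $\chi\in F_\lambda$, that $\chi$ and $\chi\res\lambda$ are supported by the same bases. For the second-order quantifiers, note that an instance $\phi[X\mapsto U]$ with $U\in\R_\lambda$ is again in $F_\lambda$, and that $(\phi[X\mapsto U])\res\lambda=(\phi\res\lambda)[X\mapsto U]$. The other cases are immediate. Take $V:=W\res\lambda$, which lies in $\R_{\lambda+1}$.
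\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
We strengthen the statement as in~\cite[\S7]{GP}. An \emph{instantiation} $\theta$ maps individual constants to individual constants and predicate constants to members of $\R_\Omega$. It acts on formulae by simultaneous substitution, except that predicate arguments of heads stay as they are. We show, by induction on a derivation of $\zeta$ with open assumptions $\Delta$, that $\Delta\theta\supp\zeta\theta$ for every $\theta$. The identity instantiation gives the theorem.
\begin{itemize}[label=--]
\item The rules for $\land$ and $\to$, the introductions of $\lor$ and $\exists$, and the elimination of $\forall x$ follow directly from the clauses and monotonicity.
\item For the introduction of $\forall x$ or $\forall X$, vary $\theta$ at the eigenconstant. This leaves $\Delta\theta$ unchanged and makes the premiss run through all the instances required by the clause. Here we use that $X$ is never an argument of a head.
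\item The eliminations of $\bot$, $\lor$, and $\exists$ follow from Lemma~\ref{lem:cover}. For $\exists$, its hypothesis is obtained by varying $\theta$ at the eigenconstant of the minor premiss.
\item For the elimination of $\forall X$, let $\B$ support $\forall^\Omega X(\phi\theta)$. We must show that it supports $(\phi\theta)[X\mapsto W\theta]$. Take $V\in\R_\Omega$ equivalent to $W\theta$, by Lemma~\ref{lem:refl}. Then $\B$ supports $(\phi\theta)[X\mapsto V]$, and Lemma~\ref{lem:repl} applies.\qedhere
\end{itemize}
\end{proof}

We can now compare the two semantics. In our notation, $\B$ is \emph{comprehensive} if for each condition $W$ it supports $A\equiv W^0$ for some atomic predicate $A$. We weaken this by reading `some' as the semantics reads $\exists$.

\begin{definition}[Reducible base]
A base is \emph{reducible} if, for each condition $W$, it is covered by the family of formulae $A\equiv W^0$, where $A$ ranges over the atomic predicates of the arity of $W$.
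\end{definition}

A family with a supported member is a cover, so comprehensive bases are reducible. So are extensions of reducible bases.

\begin{theorem}[Reducibility]\label{thm:reducible}
For any base $\B$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\B$ is reducible;
\item $\supp_\Cb\phi$ iff $\supp_\Cb\phi^0$, for all $\Cb\supseteq\B$ and all closed ramified $\phi$;
\item $\supp_\B\phi^0$ for every theorem $\phi$ of $\NI$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). We prove (ii) by induction on rank, and only the case $\forall^\alpha X\phi$ needs an argument. By the induction hypothesis, $\Cb$ supports this formula iff it supports $\phi^0[X\mapsto V^0]$ for all $V\in\R_\alpha$. Since $\R_0\subseteq\R_\alpha$, this implies $\supp_\Cb\forall^0X\phi^0$. Conversely, suppose $\supp_\Cb\forall^0X\phi^0$. By Lemma~\ref{lem:repl}, $(A\equiv V^0)\supp_\Cb\phi^0[X\mapsto V^0]$ for each atomic $A$, so $\supp_\Cb\phi^0[X\mapsto V^0]$ by Lemma~\ref{lem:cover}.

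Theorem~\ref{thm:sound} shows that (ii) implies (iii). Finally, $\NI$ proves
\[
\forall Y\big(\forall X((X\equiv W)\to Y)\to Y\big),
\]
with $Y$ of arity $0$. With all indices $0$, support of this formula says that the formulae $A\equiv W^0$ cover the base. So (iii) implies (i).
\end{proof}

\section{Completeness}\label{sec:completeness}

Call a rule \emph{elementary} if it has no atom variables or predicate variables, and a base elementary if its rules are. An elementary rule $\rho$ is expressed by the universal closure $\rho^*$ of
\[
\textstyle\bigwedge_i\forall\vec y_i\big(\bigwedge\Sigma_i\to p_i\big)\to r .
\]
Put $\B^*:=\{\rho^*:\rho\in\B\}$. By Lemmas~\ref{lem:GP}(iii) and~\ref{lem:ind}, an elementary base $\B$ supports every member of $\B^*$.

The proof uses distinct \emph{reserved heads} with the following sorts of arguments, for each sort $\kappa$ and each arity $n$:
\[
\Nil(0),\quad\Pair(0,0,0),\quad\Leaf_\kappa(0,\kappa),\quad\Get_\kappa(0,0,\kappa),\quad\Sat(0,0),\quad\Def_n(0,n).
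\]
When the arities are $0,\dots,k$, there are $3k+8$ of them.

\begin{theorem}[Completeness]\label{thm:main}
Let $\B$ be an elementary base, and let $\Gamma\cup\{\zeta\}$ be a set of closed ordinary formulae in which finitely many constants occur. Suppose that reserved heads can be chosen outside $\B$, $\Gamma$, and $\zeta$. Then
\[
\Gamma\supp_\B\zeta\quad\text{iff}\quad\B^*,\Gamma\Ndash\zeta.
\]
If $\B$, $\Gamma$, and the signature are finite, this also holds over finite bases.
\end{theorem}

In the standard signature, with $\B$ empty and $\Gamma$ finite, the hypotheses hold automatically. So there $\Gamma\supp\zeta$ iff $\Gamma\Ndash\zeta$.

\emph{Idea.} The simulation base of~\cite{GP} has separate rules for every shape of formula. We instead code formulae by trees and write Tarski's satisfaction clauses once, as in the finite axiomatizations of Kleene~\cite{Kleene} and of Craig and Vaught~\cite{CV}. There are two obstacles. The language has no function symbols, so names for trees must be supplied by rules with fresh variables. And the satisfaction predicate is itself subject to comprehension, which threatens a paradox. We avoid one by using $0$-ary predicate constants as the names, since no formula can quantify into the predicate places of a head. The argument has three steps.
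\begin{enumerate}[label=(\arabic*)]
\item \emph{Simulation.} Above the interpreter base $\Ub$, the head $\Sat$ expresses support at order $0$.
\item \emph{Reducibility.} The base $\Ub$ is reducible, so orders make no difference above it.
\item \emph{Translation.} Derivations that use $\Ub$ can be read in $\NI$.
\end{enumerate}

Call a formula \emph{lean} if it is built from atoms by $\to$, $\forall x$, and $\forall X$. The Russell--Prawitz definitions~\cite{Prawitz65} replace $\bot$, $\phi\land\psi$, $\phi\lor\psi$, and $\exists x\phi$ by
\[
\begin{gathered}
\forall Y\,Y,\qquad\forall Y((\phi\to\psi\to Y)\to Y),\\
\forall Y((\phi\to Y)\to(\psi\to Y)\to Y),\qquad\forall Y(\forall x(\phi\to Y)\to Y).
\end{gathered}
\]
They turn any formula into a lean one that is equivalent to it in $\NI$. They also preserve support when all indices are $0$, by the clauses and, for $\land$, Lemma~\ref{lem:cover}. By Theorem~\ref{thm:sound}, we may assume that $\Gamma$ and $\zeta$ are lean.

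We begin with the codes. In this section $c,d,i,j,s$ are constants or variables of sort $0$, and $v,w$ are of any sort. \emph{Trees} are given by
\[
\tau::=c\mid\nil\mid\lf v\mid(\tau,\tau).
\]
The \emph{list} $\ls{\tau_1,\dots,\tau_n}$ is $(\tau_1,(\dots,(\tau_n,\nil)\dots))$. The \emph{numeral} $\underline m$ is the list of $m$ copies of $\nil$. The \emph{stack} of $\vec v$ is the list of the leaves $\lf v$, for $v$ in $\vec v$. Fix distinct numerals $\imp$, $\all_\kappa$, $\app_n$, and $\hd_h$, for all sorts $\kappa$, arities $n$, and heads $h$, the reserved heads included.

Variables are coded by position, following de Bruijn~\cite{deBruijn}. Relative to a list $\vec z=z_0,z_1,\dots$ of distinct variables, put $\code{z_m}:=\underline m$, and $\code v:=\lf v$ for a constant $v$. For lean formulae with free variables in $\vec z$, put
\begin{align*}
\code{t_0(t_1,\dots,t_n)}&:=\ls{\app_n,\code{t_0},\dots,\code{t_n}},\\
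\code{h(P_1,\dots,P_l,t_1,\dots,t_n)}&:=\ls{\hd_h,\lf{P_1},\dots,\lf{P_l},\code{t_1},\dots,\code{t_n}},\\
\code{\phi\to\psi}&:=\ls{\imp,\code\phi,\code\psi},\\
\code{\forall z\,\phi}&:=\ls{\all_\kappa,\code\phi}.
\end{align*}
In the last line $z$ has sort $\kappa$, and $\phi$ is coded relative to $z,\vec z$.

For a tree $\tau$ not of the form $c$, the \emph{description} $c\doteq\tau$ is a finite set of atoms. It is $\Nil(c)$ if $\tau$ is $\nil$, and $\Leaf_\kappa(c,v)$ if $\tau$ is $\lf v$. If $\tau$ is $(\tau_1,\tau_2)$, it consists of $\Pair(c,d_1,d_2)$ and the descriptions $d_m\doteq\tau_m$, with new \emph{auxiliary} variables $d_m$; but when $\tau_m$ is itself a constant or variable, we take it for $d_m$ and omit that description. A constant $c$ \emph{names} a variable-free tree $\tau$ in $\Cb$ if $c$ is $\tau$, or if $\Cb$ derives all of $c\doteq\tau$ for some choice of constants for the auxiliary variables.

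\begin{definition}[Interpreter base]
The base $\Ub$ consists of the rules of Figure~\ref{fig:U}, for all sorts, arities, and heads. The base $\base M$ consists of $\B$, $\Ub$, and the rule $c\doteq\code\gamma\Rightarrow\Sat(c,s)$ for each $\gamma\in\Gamma$.
\end{definition}

\begin{figure}[t]
\hrule\medskip
\small
\[
\begin{array}{ll}
\text{(N)}&(G\rhd Z)\Rightarrow Z\\[1.5mm]
\text{(L1)}&i\doteq\lf v\Rightarrow\Get_\kappa(i,s,v)\\[1mm]
\text{(L2)}&i\doteq\nil,\ s'\doteq(\lf v,s)\Rightarrow\Get_\kappa(i,s',v)\\[1mm]
\text{(L3)}&i\doteq(\nil,j),\ s'\doteq(\lf w,s),\ \Get_\kappa(j,s,v)\Rightarrow\Get_\kappa(i,s',v)\\[1.5mm]
\text{(A1)}&c\doteq\ls{\app_n,i_0,\dots,i_n},\ \Get_n(i_0,s,X),\ \Lambda\ :\ X(\vec x)\Leftrightarrow\Sat(c,s)\\[1mm]
\text{(A2)}&c\doteq\ls{\hd_h,\lf{X_1},\dots,\lf{X_l},i_1,\dots,i_n},\ \Lambda\ :\ h(\vec X,\vec x)\Leftrightarrow\Sat(c,s)\\[1.5mm]
\text{(I1)}&c\doteq\ls{\imp,d,d'},\ (\Sat(d,s)\rhd\Sat(d',s))\Rightarrow\Sat(c,s)\\[1mm]
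\text{(I2)}&c\doteq\ls{\imp,d,d'},\ \Sat(c,s),\ \Sat(d,s)\Rightarrow\Sat(d',s)\\[1.5mm]
\text{(Q1)}&c\doteq\ls{\all_\kappa,d},\ (s'\doteq(\lf v,s)\rhd\Sat(d,s'))\Rightarrow\Sat(c,s)\\[1mm]
\text{(Q2)}&c\doteq\ls{\all_\kappa,d},\ s'\doteq(\lf v,s),\ \Sat(c,s)\Rightarrow\Sat(d,s')\\[1.5mm]
\text{(D)}&\Def_n(c,X),\ s\doteq\ls{\lf{x_1},\dots,\lf{x_n}}\ :\ X(\vec x)\Leftrightarrow\Sat(c,s)
\end{array}
\]
\medskip

All arguments are variables; $v$ has sort $\kappa$ and $w$ has any sort. In (N), $G$ is $\Nil(c)$, $\Pair(c,d,d')$, or $\Leaf_\kappa(c,v)$, with $c$ fresh, or $\Def_n(c,X)$, with $X$ fresh. In (Q1), the variables $v$ and $s'$ and the auxiliary variable of $s'\doteq(\lf v,s)$ are fresh. The list $\Lambda$ is $\Get_\iota(i_1,s,x_1),\dots,\Get_\iota(i_n,s,x_n)$. A line $\Pi:p\Leftrightarrow q$ stands for the two rules $\Pi,p\Rightarrow q$ and $\Pi,q\Rightarrow p$.
\medskip\hrule
\caption{The interpreter base}\label{fig:U}
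\end{figure}

No constant occurs in $\Ub$, so $\base M$ is a base. If the signature is finite, then $\Ub$ is finite. We state the three lemmas and deduce the theorem before proving them.

\begin{lemma}[Simulation]\label{lem:sim}
Let $\phi$ be lean, coded relative to $\vec z$, and let $\vec v$ be constants of the sorts of $\vec z$. If in $\Cb\supseteq\Ub$ the constant $c$ names $\code\phi$ and $s$ names the stack of $\vec v$, then
\[
\vdash_\Cb\Sat(c,s)\quad\text{iff}\quad\supp_\Cb\phi^0[\vec z\mapsto\vec v].
\]
\end{lemma}

\begin{lemma}[Reducibility of the interpreter]\label{lem:Ured}
The base $\Ub$ is reducible.
\end{lemma}

\begin{lemma}[Translation]\label{lem:trans}
Let $\T_\zeta$ consist of $c\doteq\code\zeta$ and $s\doteq\nil$, with $c$, $s$, and the auxiliary variables taken to be distinct constants outside $\base M$ and $\zeta$. If $\T_\zeta\vdash_{\base M}\Sat(c,s)$, then $\B^*,\Gamma\Ndash\zeta$.
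\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\B$ supports $\B^*$, right to left follows from Theorem~\ref{thm:sound}. Suppose $\Gamma\supp_\B\zeta$.

We first record how (N) is used. By Lemmas~\ref{lem:GP}(iii) and~\ref{lem:ind}, each extension of $\Ub$ is covered by the instances of an atom $G$ of (N) obtained by fixing its other arguments and letting the fresh one vary. Lemma~\ref{lem:cover} and induction on trees therefore give the following \emph{naming principle}, which depends on none of the three lemmas above.
\begin{quote}
To show that $\Cb\supseteq\Ub$ supports $\chi$, it suffices to treat the extensions of $\Cb$ in which a given variable-free tree has a name. It likewise suffices, for a given $c$, to treat those that derive $\Def_n(c,E)$ for some $E$.
\end{quote}

Let $\gamma\in\Gamma$. An extension of $\base M$ in which $\code\gamma$ and $\nil$ have names supports $\gamma^0$, by the rule for $\gamma$ and Lemma~\ref{lem:sim}. So $\base M$ supports $\gamma^0$. By Lemma~\ref{lem:Ured} and Theorem~\ref{thm:reducible}, it supports $\gamma$. Since $\base M\supseteq\B$, it then supports $\zeta$, and hence $\zeta^0$.

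By Lemma~\ref{lem:sim}, each extension of $\base M$ that derives $\T_\zeta$ derives $\Sat(c,s)$. So $\T_\zeta\vdash_{\base M}\Sat(c,s)$, and Lemma~\ref{lem:trans} applies. If $\B$, $\Gamma$, and the signature are finite, then so is $\base M$, and the whole argument may be read over finite bases.
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{lem:sim} and~\ref{lem:Ured}]
We begin with a claim.
\begin{quote}
$(\ast)$ If Lemma~\ref{lem:sim} holds for $\psi$ relative to individual variables $\vec x$, then the formulae $E\equiv\lambda\vec x.\psi^0$, for predicate constants $E$, cover $\Ub$.
\end{quote}
By the naming principle, it is enough to show that $\Cb\supseteq\Ub$ supports $E\equiv\lambda\vec x.\psi^0$ when $c$ names $\code\psi$ in $\Cb$ and $\vdash_\Cb\Def_n(c,E)$. Fix $\vec a$. To show that $\Cb$ supports $E(\vec a)\leftrightarrow\psi^0[\vec x\mapsto\vec a]$, we may assume that some $s$ names the stack of $\vec a$. In every extension, $E(\vec a)$ is then derivable iff $\Sat(c,s)$ is, by (D), and so iff $\psi^0[\vec x\mapsto\vec a]$ is supported. This proves $(\ast)$.

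We now prove Lemma~\ref{lem:sim} by induction on $\phi$, for all $\vec z$, $\vec v$, $\Cb$, $c$, and $s$.
\begin{itemize}[label=--]
\item \emph{Atoms.} If $i$ names $\code t$, then $\Cb$ derives $\Get_\kappa(i,s,t[\vec z\mapsto\vec v])$, by (L1) for a constant and by (L2) and (L3) for a variable. So the side premisses of (A1) or (A2) are derivable, and those rules give the equivalence.
\item \emph{Implication.} Some $d$ and $d'$ name the codes of the two components, with $c$ naming $\ls{\imp,d,d'}$. By (I1) and (I2), $\vdash_\Cb\Sat(c,s)$ iff $\Sat(d,s)\vdash_\Cb\Sat(d',s)$. Apply Lemma~\ref{lem:GP}(iii) and the induction hypothesis at the extensions of $\Cb$.
\item \emph{Quantifiers.} Let $\phi$ be $\forall z\,\psi$, and write $\chi(w)$ for $\psi^0[z,\vec z\mapsto w,\vec v]$. Some $d$ names $\code\psi$, with $c$ naming $\ls{\all_\kappa,d}$. We show first that $\vdash_\Cb\Sat(c,s)$ iff $\Cb$ supports $\chi(w)$ for every constant $w$ of sort $\kappa$.

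From left to right, we may assume that some $s'$ names $(\lf w,s)$, and hence the stack of $w,\vec v$. Then (Q2) derives $\Sat(d,s')$, and the induction hypothesis applies. From right to left, an extension of $\Cb$ that derives an instance of $s'\doteq(\lf w,s)$ derives $\Sat(d,s')$, by the induction hypothesis. So (Q1) applies, by Lemmas~\ref{lem:GP}(iii) and~\ref{lem:ind}.

If $\kappa=\iota$, we are done. Otherwise we must still pass from predicate constants to an arbitrary atomic predicate $A$. By the case of atoms and $(\ast)$, the formulae $E\equiv A$ cover $\Cb$. So if $\Cb$ supports every $\chi(E)$, it supports $\chi(A)$, by Lemmas~\ref{lem:repl} and~\ref{lem:cover}.
\end{itemize}
The conclusion of $(\ast)$ now holds for every lean $\psi$. Every condition is equivalent at order $0$ to a lean one, so $\Ub$ is reducible.
\end{proof}

For the translation, we let names stand for actual finite trees and decode $\Sat$ by recursion on them.

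\begin{proof}[Proof of Lemma~\ref{lem:trans}]
Let $L$ be the ordinary language without the reserved heads.

\emph{Objects.} The \emph{objects} of sort $\iota$ are the individual constants, and those of sort $n$ are the $n$-ary conditions of $L$. Sort $0$ has further objects, generated inductively: $\nil$, a leaf $\lf v$ for each object $v$, and a pair $(c,d)$ for any objects $c,d$ of sort $0$. Put $|v|:=\bot$ for these further objects, and $|v|:=v$ otherwise. Codes of lean formulae of $L$ are objects.

A \emph{term} is an individual term or an abstract of $L$, possibly with free variables. For individual terms, $t\approx t'$ is $\forall X(X(t)\leftrightarrow X(t'))$; for abstracts it is $t\equiv t'$. By comprehension, $\NI$ allows individual terms related by $\approx$ to be exchanged in any formula.

An \emph{environment} $\eta$ is a finite list of terms. For an object $s$ of sort $0$, define $\eta_s$ by $\eta_{(\lf v,s)}:=|v|\cdot\eta_s$, and let $\eta_s$ be empty in all other cases. For $v$ and $t$ of sort $\kappa$, and any term $t'$, put
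\[
\val_\kappa(\lf v,\eta):=|v|,\qquad\val_\kappa(\nil,t\cdot\eta):=t,\qquad\val_\kappa((\nil,j),t'\cdot\eta):=\val_\kappa(j,\eta).
\]
In all other cases, $\val_\kappa(i,\eta)$ is a fixed closed term of sort $\kappa$.

\emph{Decoding.} We define formulae $\fm(c,\eta)$ and $h^\sharp(\vec v,\vec t)$ of $L$ together. Here $\vec v$ are objects of the sorts of the predicate places of $h$, and $\vec t$ are individual terms. Writing $t_m$ for $\val_\iota(i_m,\eta)$, and $z$ for a new variable of sort $\kappa$, put
\begin{align*}
\fm(\ls{\app_n,i_0,\dots,i_n},\eta)&:=\val_n(i_0,\eta)(t_1,\dots,t_n),\\
\fm(\ls{\hd_h,\lf{v_1},\dots,\lf{v_l},i_1,\dots,i_n},\eta)&:=h^\sharp(\vec v,t_1,\dots,t_n),\\
\fm(\ls{\imp,d,d'},\eta)&:=\fm(d,\eta)\to\fm(d',\eta),\\
\fm(\ls{\all_\kappa,d},\eta)&:=\forall z\,\fm(d,z\cdot\eta).
\end{align*}
For the reserved heads, put
\begin{gather*}
\Nil^\sharp(\nil):=\top,\qquad\Pair^\sharp((d,d'),d,d'):=\top,\qquad\Leaf_n^\sharp(\lf v,v):=\top,\\
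\Leaf_\iota^\sharp(\lf a,t):=(a\approx t),\qquad\Get_\kappa^\sharp(i,s,v):=(\val_\kappa(i,\eta_s)\approx|v|),\\
\Sat^\sharp(c,s):=\fm(c,\eta_s),\qquad\Def_n^\sharp(c,v):=(|v|\equiv\lambda x_1\dots x_n.\fm(c,\vec x)),
\end{gather*}
where $|t|=t$ for an individual term. For any other head, put $h^\sharp(\vec P,\vec t):=h(\vec P,\vec t)$ when $\vec P$ are predicate constants. In every case not listed, $\fm$ and $h^\sharp$ have the value $\bot$.

This is a recursion on the object $c$. In particular, when the second clause reaches $\Sat^\sharp$ or $\Def_n^\sharp$, it calls $\fm$ at $v_1$, which is a proper part of $c$. Objects are closed, so induction on $c$ shows that the free variables of $\fm(c,\eta)$ are among those of $\eta$, and that
\begin{equation}\label{eq:subst}
\fm(c,\eta)[z\mapsto t]=\fm(c,\eta[z\mapsto t]).
\end{equation}
By induction on a lean formula $\phi$ of $L$, coded relative to $\vec z$, we have $\fm(\code\phi,\vec z\cdot\eta)=\phi$. In particular $\fm(\code\phi,\eta)=\phi$ for closed $\phi$.

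\emph{Derivations.} An \emph{assignment} $\nu$ maps constants to objects of the same sort and fixes the constants of $\base M$ and $\zeta$. It translates basic sentences by $P(\vec a)^\nu:=|\nu P|(\nu\vec a)$ and $h(\vec v)^\nu:=h^\sharp(\nu\vec v)$. We claim that
\begin{equation}\label{eq:trans}
\T\vdash_{\base M}p\quad\text{implies}\quad\B^*,\Gamma,\T^\nu\Ndash p^\nu\ \text{ for every }\nu.
\end{equation}
We use Lemma~\ref{lem:ind}. Fix a partial instance, $\T$, and $\nu$, and put $\Delta:=\B^*\cup\Gamma\cup\T^\nu$. The variables not declared fresh receive objects as values, or formulae in the case of $Z$. For the fresh variables we may put distinct new constants and vary $\nu$ at them. So each translated premiss follows from $\Delta$ and its translated hypotheses, whatever objects we choose for the fresh variables. We must derive the translated conclusion from $\Delta$.

Consider a description $c\doteq\tau$ among the premisses. If one of its atoms translates to $\bot$, then $\Delta$ is inconsistent and we are done. Otherwise the value of $c$ is that of $\tau$, except that individuals at the leaves of $\tau$ may be replaced by constants that $\Delta$ proves $\approx$ to them. In a rule of $\Ub$, each individual variable occurs in at most one leaf, and translated atoms respect $\approx$ in their individual arguments. For these rules we may therefore change the values of the individual variables and assume that the descriptions are exact.
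\begin{itemize}[label=--]
\item (N). Give the fresh variable the value $\nil$, $(d,d')$, $\lf v$, or $\lambda\vec x.\fm(c,\vec x)$, as appropriate. Then $G$ translates to a theorem.
\item (L1)--(L3). By the definition of $\val_\kappa$, the conclusion translates to a formula $t\approx t$, or to the translation of the last premiss.
\item (A1), (A2). By the $\Get$ premisses, the translations of the two sides differ by exchanging terms related by $\approx$.
\item (I1), (I2). These become the rules for implication.
\item (Q1). Give $v$ as its value a constant $e$ outside $\Delta$ and $\fm(c,\eta_s)$; there is one, since $\Delta$ contains finitely many constants. Give the other fresh variables the values $\lf e$ and $(\lf e,s)$. The hypotheses become theorems, so $\Delta\Ndash\fm(d,e\cdot\eta_s)$. By~\eqref{eq:subst}, universal introduction yields $\fm(c,\eta_s)$.
\item (Q2), (D). By~\eqref{eq:subst}, these follow by universal elimination.
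\item \emph{The rule for $\gamma\in\Gamma$.} The value of $c$ is $\code{\gamma'}$, where $\gamma'$ comes from $\gamma$ by exchanging individual constants that $\Delta$ proves related by $\approx$. The conclusion translates to $\gamma'$, which follows from $\Delta$.
\item \emph{A rule $\rho\in\B$.} Its constants are fixed by $\nu$ and its heads are not reserved, so its atoms translate to their own instances. Give the fresh variables distinct new individual constants as values. Introduction rules yield the antecedent of the relevant instance of $\rho^*$, and the conclusion follows.
\end{itemize}
This proves~\eqref{eq:trans}. Now let $\nu$ send each of the new constants in $\T_\zeta$ to the tree that it describes. Then $\T_\zeta^\nu$ consists of theorems, and $\Sat(c,s)^\nu=\zeta$.
\end{proof}

The proof also strengthens the theorem of~\cite{GP} with its own clause left in place.

\begin{corollary}[The atomic clause]\label{cor:atomic}
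For $\Gamma$ and $\zeta$ as in Theorem~\ref{thm:main}, $\Gamma\Ndash\zeta$ iff $\Gamma^0\supp_\Cb\zeta^0$ for every reducible base $\Cb$. Soundness fails for any larger class of bases. If $\Gamma$ and the signature are finite, the same holds over finite bases.
\end{corollary}
\begin{proof}
Soundness and maximality follow from Theorems~\ref{thm:sound} and~\ref{thm:reducible}. The completeness argument, with $\B$ empty, used only the reducible base $\base M$.
\end{proof}

\section{Finite Bases}\label{sec:finite}

Theorem~\ref{thm:main} uses heads with predicate places, and over finite bases it requires a finite signature. Neither requirement can be avoided by choosing another clause for the quantifier.

\begin{theorem}[Limits of the signature]\label{thm:finite}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In an infinite signature, a finite reducible base derives every basic sentence.
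\item Suppose that no head has a place of sort $0$, or that the signature is infinite and we work over finite bases. Then $\NI$ is not both sound and complete for any support relation that obeys the first-order clauses, even if validity is restricted to a subclass of the bases.
\end{enumerate}
\end{theorem}

The base whose one rule is the axiom $Z$ supports everything, and so is comprehensive. By (i), such inconsistent bases are the only exceptions to the conjecture in~\cite[\S9]{GP}.

The reason for the theorem is that there are sentences which the base cannot tell apart. Let $p,q,r$ be distinct basic sentences, and let $u,u'$ be basic sentences. We consider two situations.
\begin{enumerate}[label=(\alph*)]
\item None of $p,q,r$ is an instance of an atom occurring in $\B$, atom variables aside.
\item No head has a place of sort $0$, all five sentences are $0$-ary predicate constants, and $p,q,r$ do not occur in $\B$.
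\end{enumerate}

\begin{lemma}[Collapse]\label{lem:collapse}
In either situation, suppose $\vdash_\B u$. If $\B$ supports $p\lor\neg p$, or is covered by the formulae $z\leftrightarrow p\land q$ for basic sentences $z$, then $\vdash_\B u'$.
\end{lemma}
\begin{proof}
Let $\B'$ be $\B$ with the rules $p\Rightarrow r$ and $q\Rightarrow r$. Let $\Cb$ be $\B'$ with the rules
\[
(p\rhd q)\Rightarrow r\qquad\text{and}\qquad(\{p,q\}\rhd Z),\ (Z\rhd p),\ (Z\rhd q)\Rightarrow r.
\]
By Lemma~\ref{lem:GP}(iii), an extension of $\Cb$ derives $r$ if it supports $p$, or $\neg p$, or some $z\leftrightarrow p\land q$. So either hypothesis gives $\vdash_\Cb r$.

Define three maps that fix all basic sentences except $p,q,r$. The map $f_1$ sends $p,r$ to $u$ and $q$ to $r$. The map $f_2$ sends all three to $u$, and $f_3$ sends all three to $u'$. For each of them,
\begin{equation}\label{eq:f}
\T\vdash_{\B'}z\quad\text{implies}\quad f\T\vdash_\B fz.
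\end{equation}
Indeed, $fp\vdash_\B fr$ and $fq\vdash_\B fr$, so the images of the two rules of $\B'\setminus\B$ are redundant over $\B$. In situation (a), $f$ affects an instance of a rule of $\B$ only through the values of its atom variables, and Lemma~\ref{lem:ind} gives~\eqref{eq:f}. In situation (b), $f$ is induced by a map on constants that fixes $\B$, and Lemma~\ref{lem:GP}(i) gives it.

We show that $\vdash_{\B'}$ is closed under the two displayed rules, in any context $\T$. If $\T$ contains $p$, $q$, or $r$, then $\T\vdash_{\B'}r$ already. Otherwise the three maps fix $\T$. For the first rule, $f_1$ turns $\T,p\vdash_{\B'}q$ into $\T,u\vdash_\B r$, so $\T\vdash_\B r$. For the second, let $z$ be the value of $Z$. By the symmetry of $p$ and $q$ we may assume $z\neq q$, so that $f_1z=f_2z$. Applying $f_2$ to the first premiss gives $\T\vdash_\B f_2z$, and applying $f_1$ to the third gives $\T,f_1z\vdash_\B r$. Again $\T\vdash_\B r$.

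By Lemma~\ref{lem:ind}, $\vdash_\Cb r$ now implies $\vdash_{\B'}r$. Applying $f_3$ gives $\vdash_\B u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In an infinite signature, a finite base omits infinitely many arities or heads, so sentences as in (a) exist.

(i) Let $\B$ be finite and reducible. So is $\B$ with any basic sentence $u$ added as an axiom. By Lemma~\ref{lem:collapse}, applied with the condition $p\land q$, that base derives every $u'$. Hence every extension of $\B$ that derives $u$ derives $u'$, since the added axiom is redundant there. Thus $(u\leftrightarrow\top)\supp_\B u'$ for all $u$. The formulae $u\leftrightarrow\top$ cover $\B$, so $\vdash_\B u'$.

(ii) Suppose that $\NI$ is sound, and let $P$ and $Q$ be distinct $0$-ary predicate constants. We claim that
\[
P,\ \forall X(X\lor\neg X)\ \supp\ Q.
\]
A base relevant to this judgement that supports its premisses supports each $p\lor\neg p$, by soundness. The first-order clauses determine support of $p\lor\neg p$, so Lemma~\ref{lem:collapse} applies with $u:=P$ and $u':=Q$. This proves the claim. But the inference is not derivable, since it is not even classically valid.
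\end{proof}

\section{Countable Recursions}\label{sec:countable}

Support is usually defined by recursion on a finite degree, with clauses that quantify over expressions and bases. We show that no definition of this kind validates comprehension over all bases. In this section the signature is standard and bases may be infinite.

Code formulae and rules by numbers, and bases by sets of numbers. Say that a relation between bases and formulae is given by a \emph{countable recursion} if it is definable in second-order arithmetic from some $A\subseteq\N$ and some $S\subseteq\N\times\mathcal P(\N)$ satisfying
\begin{equation}\label{eq:rec}
S(n,B)\quad\text{iff}\quad\Phi(S_{\prec n};n,B,A).
\end{equation}
Here $\prec$ is a well-ordering of $\N$, $S_{\prec n}$ is the restriction of $S$ to first arguments below $n$, and $\Phi$ is a formula of second-order arithmetic with a symbol for $S_{\prec n}$. The semantics of~\cite{GP} is of this kind. So is Figure~\ref{fig:support} with a countable ordinal in place of $\Omega$.

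\begin{theorem}[Length of the recursion]\label{thm:countable}
Let $\supp'$ be a relation between bases and closed ordinary formulae that obeys the first-order clauses and is invariant under permutations of the individual constants. If $\NI$ is sound for $\supp'$ over all bases, then $\supp'$ is not given by a countable recursion. In particular, Theorem~\ref{thm:sound} fails if $\Omega$ is replaced by a countable ordinal.
\end{theorem}

\emph{Idea.} We find a base above which support behaves as truth in a saturated model of arithmetic. Comprehension allows a countable recursion to be carried out inside that model, and Tarski's diagonal argument then applies.

Let $\M$ be an $\omega$-saturated elementary extension of the standard model of arithmetic, in a relational language. For each first-order formula $\xi(\vec x)$ of that language, choose its own head $h_\xi$, with individual places for $\vec x$. A \emph{valuation} $g$ maps individual constants into $\M$. It makes $h_\xi(\vec a)$ true iff $\M\models\xi(g\vec a)$, and makes all other basic sentences false.

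A partial instance of a rule thereby expresses an arithmetical formula $\bigwedge_i\pi_i\to r$, where $\pi_i$ is $\forall\vec y_i(\bigwedge\Sigma_i\to p_i)$; predicate variables play no part. Universally quantify the individual constants that do not occur in the rule itself, and call the result a \emph{requirement} of the rule. A \emph{model} of a base is a valuation that satisfies all requirements of its rules. Let $\Tb$ be the base of all rules without constants whose requirements hold in $\M$.

\begin{lemma}[Atoms]\label{lem:models}
For $\Cb\supseteq\Tb$, we have $\vdash_\Cb p$ iff every model of $\Cb$ makes $p$ true.
\end{lemma}
\begin{proof}
The relation `every model of $\Cb$ that makes $\T$ true makes $p$ true' is closed as in Lemma~\ref{lem:ind}, because a model may be changed freely at new constants. This gives left to right.

Conversely, only finitely many constants occur in $\Cb$ and $p$. By saturation, finitely many requirements $\xi(\vec a)$ of $\Cb$ imply $p$ under all valuations. The inference from the corresponding sentences $h_\xi(\vec a)$ to $p$ is an instance of a rule of $\Tb$. So it suffices to derive $h_\xi(\vec a)$ when $\xi(\vec a)$ is a requirement $\forall\vec x(\bigwedge_i\pi_i\to r)$ of some $\rho\in\Cb$.

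Put any constants $\vec b$ for $\vec x$. This gives another partial instance of $\rho$. From the assumptions $h_{\pi_i}(\vec a,\vec b)$, the rules $h_{\pi_i},\Sigma_i\Rightarrow p_i$ of $\Tb$ yield its premisses for all values of the $\vec y_i$. So $r$ is derivable from these assumptions. Finally, $\Tb$ contains a rule with the partial instance
\[
(\{h_{\pi_i}(\vec a,\vec x)\}_i\rhd r)\Rightarrow h_\xi(\vec a)\qquad(\vec x\text{ fresh}),
\]
and Lemma~\ref{lem:ind} gives $\vdash_\Cb h_\xi(\vec a)$.
\end{proof}

Now let $\supp'$ be as in the theorem, with $\NI$ sound, and let `supports' refer to it. It is monotone, since $\phi\Ndash\top\to\phi$. Write $g\models\phi$ if $g$ is a model of some extension of $\Tb$ that supports $\phi$. Write $g\sim_\phi g'$ if $g$ and $g'$ send the individual constants of $\phi$ to tuples of the same type in $\M$.

\begin{lemma}[Truth]\label{lem:truth}\leavevmode
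\begin{enumerate}[label=(\roman*)]
\item A base $\Cb\supseteq\Tb$ supports $\phi$ iff $g\models\phi$ for all its models $g$.
\item If $g\models\phi$ and $g\sim_\phi g'$, then $g'\models\phi$.
\item The relation $g\models\phi$ is closed under $\NI$ and obeys the classical truth conditions for atoms, $\bot$, and $\to$.
\item $g\models\forall x\phi$ iff $g'\models\phi[x\mapsto a]$ for all $a$ and all $g'\sim_\phi g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that for each model $g'$ of $\Cb\supseteq\Tb$ there is $g\sim_\phi g'$ with $g\models\phi$. We show that $\Cb$ supports $\phi$. Let $\D\supseteq\Cb$ and $\phi\supp'_\D p$, and let $g'$ be a model of $\D$. Take $g\sim_\phi g'$ and a base $\base E\supseteq\Tb$ that has $g$ as a model and supports $\phi$. By invariance, we may assume that the individual constants of $\base E$ outside $\phi$ occur in neither $\D$ nor $p$. By saturation, $g'$ can be changed at these constants so as to become a model of $\base E$ too.

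The base $\D\cup\base E$ supports $\phi$ and so derives $p$. Hence $g'$ makes $p$ true. By Lemma~\ref{lem:models}, $\vdash_\D p$. We have shown that $\Cb$ supports $\phi\lor\phi$, and so $\phi$.

This gives (i). Let $\Tb_{g,\phi}$ be $\Tb$ together with the axioms $h_\xi(\vec a)$ true under $g$, where $\vec a$ lists the individual constants of $\phi$. Its models are the valuations $g'\sim_\phi g$. By the argument above, $g\models\phi$ iff $\Tb_{g,\phi}$ supports $\phi$. This gives (ii) and, with (i), also (iv).

Bases with the model $g$ are closed under finite unions, so soundness gives closure under $\NI$. The conditions for atoms and $\bot$ follow from Lemma~\ref{lem:models}. Finally, suppose that $g\models\phi$ implies $g\models\psi$. By (ii), the same holds for each model of $\Tb_{g,\phi\to\psi}$. By (i), each extension of that base supporting $\phi$ supports $\psi$. So $g\models\phi\to\psi$.
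\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Let $\phi$ be a formula of second-order logic over the language of $\M$, written with $\bot$, $\to$, and $\forall$. Form $\phi^\dagger$ by replacing each relation symbol by its head, and by restricting the second-order quantifiers to predicates that respect $h_{=}$ and are stable under double negation. By Lemma~\ref{lem:truth}, every valuation satisfies the equality and stability axioms for these heads. By induction on $\phi$, those axioms prove in $\NI$ that $\phi^\dagger$ is stable and respects $h_=$, provided that its free predicate variables do. They therefore prove the translations of all closed theorems of classical second-order logic.

Call $\phi(\vec m)$, with parameters $\vec m$ from $\M$, \emph{true} if $g\models\phi^\dagger(\vec a)$ when $g\vec a=\vec m$. The choice of $g$ and $\vec a$ is immaterial, by Lemma~\ref{lem:truth}(ii) and respect for $h_=$. Truth depends only on the type of $\vec m$, and it is closed under classical second-order deduction. It obeys Tarski's conditions for atoms and connectives. It also obeys the condition for $\forall x$, by Lemma~\ref{lem:truth}(iv) and saturation. In particular, a first-order formula is true iff it holds in $\M$.

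We use the standard fact that second-order logic allows definition by recursion along a definable linear order that satisfies the induction schema. The defining formula says that $(n,x)$ belongs to some relation obeying the recursion up to $n$.

\emph{The standard numbers are definable.} Let $N(x)$ say that $x$ is in every set that contains $0$ and is closed under successor. It defines an initial segment of $\M$ that contains $\N$ and satisfies induction for all formulae. Iterate the first-order definition of the Turing jump along $N$. Each standard stage is first-order definable, and so agrees on $\N$ with the corresponding real jump. We obtain a formula $J(x)$ whose extension meets $\N$ in the nonarithmetical set $\emptyset^{(\omega)}$.

Suppose that $N(a)$ is true for a nonstandard $a$. By induction on $N$, some $j\in\M$ codes the set of $x<a$ for which $J(x)$ is true. Consider the conditions
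\[
x,x'<a,\qquad x\in j,\qquad x'\notin j,\qquad\xi(x)\leftrightarrow\xi(x')\ \text{ for all first-order }\xi,
\]
the formulae $\xi$ being without parameters. Any finitely many of them are satisfied by standard numbers, since $\emptyset^{(\omega)}$ is not a Boolean combination of arithmetical sets. By saturation, all of them are satisfied together. Then $J$ separates two elements of the same type, which is impossible. So $N$ defines $\N$.

\emph{The diagonal.} Suppose that $\supp'$ is given by~\eqref{eq:rec}. We may assume that $A$ also codes $\prec$, $\Tb$, and the map $\xi\mapsto h_\xi$. By saturation, each subset of $\N$ is coded by an element of $\M$. Second-order arithmetic is therefore interpreted correctly by letting number variables range over $N$ and set variables over codes, which uses only first-order quantifiers and the formula $N$.

Let $m$ code $A$. The order $\prec$ is definable from $m$ and is a well-ordering, so its induction schema is true. Recursion along it gives a formula $\sigma(n,x,m)$ for which the interpretation of~\eqref{eq:rec} is true. By induction along $\prec$, the formula $\sigma(n,x,m)$ is true iff $S$ holds of $n$ and the set coded by $x$. Hence each subset of $\N$ that is definable from $S$ and $A$ in second-order arithmetic is defined by a formula $\phi(x,m)$, with one $\phi$ serving for all codes $m$ of $A$.

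Enumerate the formulae $\phi_n(x,y)$ effectively, and put
\[
D:=\{n\in\N:\ \phi_n(n,m)\text{ is not true for some code $m$ of $A$}\}.
\]
Fix an individual constant $b$. Let $\Tb_A$ be $\Tb$ with axioms saying, for each $k\in\N$, that $k\in b$ or that $k\notin b$, according to $A$. Its models are the valuations under which $b$ codes $A$. By Lemma~\ref{lem:truth}(i), $n\in D$ iff $\Tb_A$ does not support $\phi_n(n,b)^\dagger$, where $n$ is given by its first-order definition. So $D$ is definable from $S$ and $A$. It is therefore defined by some $\phi_n(x,m)$ for all codes $m$ of $A$. For this $n$ we have $n\in D$ iff $n\notin D$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close with the conservativeness of definitions, full second-order consequence, and what the results say about impredicativity.

Gheorghiu and Pym make a base comprehensive by adding their simulation base $\base N_{\mathrm H}$, whose rules define a counterpart for every formula by means of specially assigned heads. They show that adding definitions may yield new consequences in the old vocabulary. They leave open whether this can happen for bases without atom or predicate variables~\cite[\S9]{GP}. Soundness over arbitrary bases shows that it cannot.

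\begin{corollary}[Conservativeness of definitions]\label{cor:cons}
In the standard signature, let $\B$ be elementary and $\zeta$ a closed ordinary formula, neither containing a head assigned in the construction of $\base N_{\mathrm H}$. Then $\B\cup\base N_{\mathrm H}$ supports $\zeta$ iff $\B$ does.
\end{corollary}
\begin{proof}
We use three facts from~\cite[\S8]{GP}. The base $\base N_{\mathrm H}$ is comprehensive. There is a basic sentence $\zeta^\flat$ that an extension of $\base N_{\mathrm H}$ derives iff it supports $\zeta^0$. And if $\base N_{\mathrm H}$ supports $\chi^0$, where $\chi$ contains no assigned head, then $\Ndash\chi$. By Theorem~\ref{thm:reducible}, the superscripts $0$ may be dropped.

Right to left is monotonicity. Suppose that $\B\cup\base N_{\mathrm H}$ supports $\zeta$. Then $\B_0\cup\base N_{\mathrm H}$ derives $\zeta^\flat$ for some finite $\B_0\subseteq\B$. Let $\Cb\supseteq\base N_{\mathrm H}$ support $\B_0^*$. By Lemma~\ref{lem:GP}(iii), $\vdash_\Cb$ is closed under the rules of $\B_0$ in the sense of Lemma~\ref{lem:ind}. So $\Cb$ derives $\zeta^\flat$ and supports $\zeta$. Thus $\base N_{\mathrm H}$ supports $\bigwedge\B_0^*\to\zeta$, and $\B_0^*\Ndash\zeta$. Since $\B$ supports $\B_0^*$, Theorem~\ref{thm:sound} gives $\supp_\B\zeta$.
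\end{proof}

For basic sentences, and for all first-order $\zeta$, the two semantics agree. In that case Corollary~\ref{cor:cons} is a statement about the semantics of~\cite{GP}, and ramification appears only in its proof.

The same authors ask whether some class of bases yields full second-order consequence. In a weak sense one does. Let $\Theta$ be the set of sentences, without constants or heads, that are true in all full classical structures. For finite $\Gamma$ and $\zeta$ without heads, $\zeta$ is a full consequence of $\Gamma$ iff $\Theta,\Gamma\Ndash\zeta$: generalize on the constants of $\bigwedge\Gamma\to\zeta$. By Corollary~\ref{cor:atomic}, this is consequence over the reducible bases that support $\Theta$. The class is defined from full validity, however, and so does not explain it.

In~\cite{GP}, the impredicativity of comprehension is located in the choice of bases. Theorem~\ref{thm:main} shows that it can be located instead in the length of the recursion. Each order is explained by earlier ones, but nothing predicative guarantees that there are enough orders. Theorem~\ref{thm:countable} shows that some such cost must be paid: a sound, invariant semantics with these first-order clauses must either restrict the bases or go beyond countable recursion.

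Several questions are left open. We have not found the least ordinal that can replace $\Omega$. We have not classified the finite signatures that lie between Theorem~\ref{thm:main} and Theorem~\ref{thm:finite}. And we do not know whether some support relation on all bases satisfies the circular clause with which we began, on which $\forall X\phi$ is supported iff its instance at every ordinary condition is.

\end{document}
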